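\documentclass[10pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{defi}[teo]{Definition}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\e{\varepsilon}
\newcommand\La{\Lambda}
\newcommand\Om{\Omega}
\newcommand\pa{\partial}
\newcommand\KR{\mathcal{KR}}
\newcommand\Ro{\mathcal R}
\newcommand\ii{\mathrm i}
\newcommand\re{\operatorname{Re}}
\newcommand\Res{\operatorname*{Res}}
\allowdisplaybreaks

\begin{document}

\title[The Kirchhoff--Routh function with any number of vortices]
{Critical points of the Kirchhoff--Routh function with any number of vortices in a domain with a small hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

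\begin{abstract}
We consider the Kirchhoff--Routh function of $k\ge2$ positive vortices in a planar domain with a small star-shaped hole. Under explicit nondegeneracy conditions we find the exact number, the location and the Morse index of its critical points. Results of this kind were known for $k=2$ and a circular hole. The main step is to show that, for every choice of positive strengths, $m$ vortices collapsing at the hole have exactly $(m-1)!$ limit shapes, all nondegenerate. In a convex domain with the hole near the minimum point of the Robin function, there are exactly $2(k-1)!$ critical points for generic strengths and positions of the hole. For equal strengths there are exactly two up to relabelling, provided that the $(k+1)$-th Taylor coefficient of the Riemann map centred at the hole is not zero. This gives the exact number of $k$-peak solutions of the Gel'fand problem for every $k$.
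\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main results}

Let $D\subset\R^2=\C$ be a smooth bounded domain. We write its Dirichlet Green function as
\[
G_D(x,y)=-\frac1{2\pi}\ln|x-y|-H_D(x,y),
\]
so that $\Ro_D(x)=H_D(x,x)$ is the Robin function. Given strengths $\La_1,\dots,\La_k>0$, the \emph{Kirchhoff--Routh function} of $k$ distinct points of $D$ is
\begin{equation}\label{KR}
\KR_D(x_1,\dots,x_k)=\sum_{i}\La_i^2\Ro_D(x_i)-\sum_{i\ne j}\La_i\La_jG_D(x_i,x_j).
\end{equation}
Its critical points are the equilibria of $k$ point vortices in $D$. They also govern concentration in elliptic equations, the model case being the Gel'fand problem
\begin{equation}\label{gelfand}
-\Delta u=\lambda e^u\ \text{ in }D,\qquad u=0\ \text{ on }\pa D .
\end{equation}

\noindent\textbf{Theorem A.} {\em Let all the strengths be $1$.
\begin{itemize}
\item[(i)] \textup{(\cite{NS})} If $u_n$ solves \eqref{gelfand} with $\lambda_n\to0$, and $\lambda_n\int_De^{u_n}$ stays in a compact subset of $(0,\infty)$, then along a subsequence $\lambda_ne^{u_n}\rightharpoonup8\pi\sum_{i=1}^k\delta_{x_i}$ for some $k$ and some critical point $(x_1,\dots,x_k)$ of $\KR_D$.
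\item[(ii)] \textup{(\cite{BP,DKM,EGP})} At each nondegenerate critical point there concentrates in this sense a family of solutions $u_\lambda$, defined for all small $\lambda>0$.
\item[(iii)] \textup{(\cite{BJLY})} Two sequences of solutions with the same $\lambda_n\to0$ that concentrate at the same nondegenerate critical point agree for large $n$.
\end{itemize}}

Counting such solutions thus amounts to counting critical points and proving that they are nondegenerate. The answer depends on the shape of $D$.

\medskip
\noindent\textbf{Theorem B} (\cite{GT1}). {\em If $D$ is convex and $k\ge2$, then $\KR_D$ has no critical point.}
\medskip

In a multiply connected domain, on the other hand, a critical point with unit strengths exists for every $k$ \cite{DKM}. Exact counts for general $k$ are rare. Grossi and Takahashi \cite{GT2} located two blow-up points in an annulus, and conjectured that $k$ blow-up points form a regular polygon. Chen, Li, Li and Wei \cite{CLLW} recently proved the analogous statement for a disk with a singular source at its centre.

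Without symmetry, the closest work is that of Gladiali, Grossi, Luo and Yan \cite{GGLY}, who study $k=2$ in $\Om\setminus B(P,\e)$. They sort the critical points by the number of vortices that tend to $P$ as $\e\to0$. For the hardest case, where both do, they prove the following.

\medskip
\noindent\textbf{Theorem C} (\cite[Theorems 1.16, 1.17, 1.19]{GGLY}). {\em Let $k=2$ and $\tau=\La_1/\La_2$. The critical points that tend to $(P,P)$ are nondegenerate, and their number is
\begin{itemize}
\item[(a)] two, if $\tau\neq1$ and $\nabla\Ro_\Om(P)\ne0$;
\item[(b)] four, if $\nabla\Ro_\Om(P)=0$ and $(\tau^4+\tau^2+1)\nabla_x^2H_\Om+(\tau^2-1)^2\nabla_x\nabla_yH_\Om$ has distinct eigenvalues at $(P,P)$;
\item[(c)] four, if $\tau=1$, $\nabla\Ro_\Om(P)\ne0$ and $\nabla_x^2H_\Om(P,P)-3\pi\nabla\Ro_\Om(P)\otimes\nabla\Ro_\Om(P)$ has distinct eigenvalues.
\end{itemize}}

We extend this theorem, and the classification around it, to every $k\geq2$ and to star-shaped holes. Two difficulties appear when $k\ge3$. First, the limit shape of a collapsing cluster solves an algebraic system that can no longer be solved by hand in general. Second, for equal strengths the orientation of the cluster is decided only at order $k$ in its size, so no expansion of fixed length is enough.

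Throughout, $\Om$ is a smooth bounded domain, $P\in\Om$, $k\geq 2$ and
\[
\Om_\e=\Om\setminus(P+\e K).
\]
Here $K$ is the closure of a smooth bounded star-shaped domain, placed so that its equilibrium measure has barycentre $0$. Its logarithmic capacity is $\kappa$. The circular hole corresponds to $K=\overline{B(0,1)}$ and $\kappa=1$.

Let $I=\{1,\dots,k\}$. For $\emptyset\neq S\subset I$ put
\begin{equation}\label{ab}
\La_S=\sum_{i\in S}\La_i,\qquad a_S=\frac1{\La_S}\sum_{i,j\in S,\ i<j}\La_i\La_j,\qquad b_S=\La_S-a_S,\qquad\beta_S=\frac{a_S}{\La_S}\in\Big[0,\frac12\Big),
\end{equation}
and let $a_\emptyset=b_\emptyset=0$. For distinct points $y=(y_j)_{j\notin S}$ of $\Om\setminus\{P\}$ define
\[
\mathcal P_S(y)=\KR_\Om(y)-2b_S\sum_{j\notin S}\La_jG_\Om(P,y_j),
\]
where $\KR_\Om(y)$ is formed with the strengths $\La_j$, $j\notin S$. This is the energy of the vortices outside $S$ when a vortex of strength $b_S$ is pinned at $P$. We write $\operatorname{ind}(y)$ for the Morse index of a critical point $y$ of $\mathcal P_S$. If $S=I$, the empty configuration counts as a nondegenerate critical point of index $0$.

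\begin{prop}\label{p:limit}
Let $x_\e$ be critical points of $\KR_{\Om_\e}$ with $x_\e\to x_0\in\overline\Om^k$ along a sequence $\e\to0$. Let $S=\{i:x_{0,i}=P\}$ and $y=(x_{0,j})_{j\notin S}$. Then the $y_j$ are distinct points of $\Om\setminus\{P\}$, and $y$ is a critical point of $\mathcal P_S$.
\end{prop}

\begin{defi}
In this situation $x_\e$ has \emph{limit} $(S,y)$. It is of \emph{type I}, \emph{II} or \emph{III} according as $|S|=0$, $|S|=1$ or $|S|\ge2$.
\end{defi}

For $k=2$ these are the types of \cite{GGLY}. We say that there are \emph{exactly $N$} critical points with a given asymptotic behaviour if there are $N$ families with that behaviour, distinct for each small $\e$, and every sequence of critical points with that behaviour eventually consists of members of these families.

The rest of the system acts on the vortices in $S$ through the function $V=V_{S,y}$ that is holomorphic near $0$ and satisfies $V(0)=0$ and
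\[
\re V(z)=2\pi\Big(b_SH_\Om(P+z,P)-\sum_{j\notin S}\La_jG_\Om(P+z,y_j)\Big)+\text{const}.
\]
We define $J_n=J_n(S,y)$ by
\begin{equation}\label{J}
e^{-2V(z)}=\sum_{n\ge0}J_nz^n .
\end{equation}
For $S=I$, the condition $V'(0)\ne0$ means $\nabla\Ro_\Om(P)\ne0$.

\subsection{Critical points of types I and II}

These behave as in the case $k=2$ of \cite{GGLY}.

\begin{teo}\label{t:I-II}
Let $y$ be a nondegenerate critical point of $\mathcal P_S$.
\begin{itemize}
\item[(1)] If $S=\emptyset$, exactly \textbf{one} critical point has limit $(S,y)$. It is nondegenerate, of index $\operatorname{ind}(y)$.
\item[(2)] If $S=\{i\}$ and $V'(0)\ne0$, exactly \textbf{one} critical point has limit $(S,y)$. It is nondegenerate, of index $1+\operatorname{ind}(y)$, and
\[
x_{\e,i}=P+\Big(\frac{\La_i}{V'(0)}+o(1)\Big)\frac{\ln|\ln\e|}{|\ln\e|}.
\]
\end{itemize}
\end{teo}

\subsection{Critical points of type III}

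Let $m=|S|\ge2$. We call a family $\zeta=(\zeta_i)_{i\in S}$ of distinct nonzero complex numbers \emph{balanced} if
\begin{equation}\label{bal}
\sum_{j\in S\setminus\{i\}}\frac{\La_j}{\zeta_i-\zeta_j}=\frac{a_S}{\zeta_i}\qquad(i\in S).
\end{equation}
This system is invariant under $\zeta\mapsto c\zeta$, $c\in\C^*$. A solution is \emph{nondegenerate} if the kernel of the linearized system is $\C\zeta$.

\begin{teo}\label{t:bal}
For \textbf{every} choice of positive strengths, \eqref{bal} has exactly $(m-1)!$ solutions up to a complex factor, and all are nondegenerate. There is one solution $\zeta^\sigma$ for each cyclic order $\sigma$ of $S$, and its class modulo $\C^*$ depends real-analytically on the strengths.
\end{teo}

\begin{rem}
Solutions of \eqref{bal} are the equilibria of $m+1$ point vortices in the plane of which exactly one, placed at $0$, is negative. O'Neil \cite{ON} obtained the number $(m-1)!$ for almost all admissible strengths. The point of Theorem~\ref{t:bal} is that this sign pattern has no exceptional strengths. For equal strengths the solutions are the labelled regular polygons, a fact known from the study of singular Liouville equations \cite{BT,KL}.
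\end{rem}

We normalize $\zeta^\sigma$ by $\sum_{i\in S}\La_i\ln|\zeta_i^\sigma|=0$. For equal strengths we take the $\zeta_i^\sigma$ to be the $m$-th roots of unity.

\begin{teo}\label{t:exist}
Let $m=|S|\ge2$ and let $y$ be a critical point of $\mathcal P_S$.
\begin{itemize}
\item[(1)] \textup{[Location]} If $x_\e$ has limit $(S,y)$, then along a subsequence there are a cyclic order $\sigma$ and angles $\theta_\e$ such that
\begin{equation}\label{loc}
x_{\e,i}=P+C_{S,y}\,(\kappa\e)^{\beta_S}\big(e^{\ii\theta_\e}\zeta_i^\sigma+o(1)\big)\qquad(i\in S),
\end{equation}
where $\ln C_{S,y}=\frac{2\pi}{\La_S}\sum_{j\notin S}\La_jG_\Om(P,y_j)-2\pi(1-\beta_S)\Ro_\Om(P)$.
\item[(2)] \textup{[Existence]} If $y$ is nondegenerate, then for each $\sigma$ at least two critical points have limit $(S,y)$ and satisfy \eqref{loc}. Every such critical point has nullity at most $1$, and index $m-1+\operatorname{ind}(y)$ or $m+\operatorname{ind}(y)$.
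\end{itemize}
In particular, for all $\Om$, $P$ and positive strengths, $\KR_{\Om_\e}$ has at least $2(k-1)!$ critical points when $\e$ is small.
\end{teo}

Our main result gives the exact number. Put $\mu_n^\sigma=\sum_{i\in S}\La_i(\zeta_i^\sigma)^n$, and let $\pa_z,\pa_w$ be the complex derivatives in the two variables of $H_\Om(z,w)$.

\begin{teo}\label{t:main}
Let $m=|S|\ge2$, let $y$ be a nondegenerate critical point of $\mathcal P_S$, and let $\sigma$ be a cyclic order of $S$. Define $n$ and $c$ by one of the following rules:
\begin{itemize}
\item[(a)] $n=1$ and $c=\mu_1^\sigma V'(0)$;
\item[(b)] if $S=I$ and $\nabla\Ro_\Om(P)=0$: $n=2$ and $c=b_I\,\mu_2^\sigma\,\pa_z^2H_\Om(P,P)+(\mu_1^\sigma)^2\,\pa_z\pa_wH_\Om(P,P)$;
\item[(c)] if $\La_i=1$ for all $i\in S$: $n=m$ and $c=-J_m$.
\end{itemize}
If $c\ne0$, then \textbf{exactly $2n$} critical points have limit $(S,y)$ and satisfy \eqref{loc}, and they are nondegenerate. Their angles $\theta_\e$ converge to the $2n$ solutions of $ce^{\ii n\theta}\in\R$. The index is $m-1+\operatorname{ind}(y)$ if $ce^{\ii n\theta}<0$, and $m+\operatorname{ind}(y)$ if $ce^{\ii n\theta}>0$.
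\end{teo}

The next two results show that the conditions on $\mu_1^\sigma$ and on $J_k$ hold generically. Let $\mathcal Z_m\subset(0,\infty)^m$ be the set of strengths for which $\mu_1^\sigma=0$ for some $\sigma$.

\begin{prop}\label{p:Z}
The set $\mathcal Z_m$ is closed and has measure zero. It contains no vector in which one strength exceeds the sum of the others. For $m=2$ and $m=3$ it consists of the constant vectors.
\end{prop}

\begin{prop}\label{p:J}
Let $S=I$ and $\La_1=\dots=\La_k=1$. Then $J_k\ne0$ for all $P$ outside a compact subset of $\Om$ of measure zero. If $f:B(0,1)\to\Om$ is a conformal bijection with $f(0)=P$, then
\[
J_k=\frac{f^{(k+1)}(0)}{k!\,f'(0)^{k+1}} .
\]
\end{prop}

\begin{rem}
For $k=2$ and $S=I$, Theorem~\ref{t:main} contains the three cases of Theorem C. Indeed, with $(\La_1,\La_2)=(\tau,1)$ the balanced family is a multiple of $(\tau,-1)$, for which $\mu_1=\tau^2-1$ and $b_I\mu_2=\tau^4+\tau^2+1$. For $\tau=1$ we have $J_2=-6\pi\big(\pa_z^2H_\Om-3\pi(\pa_z\Ro_\Om)^2\big)$. Finally, a real quadratic form on $\C$ has distinct eigenvalues exactly when its $z^2$ coefficient is not zero.

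Two statements of \cite{GGLY} disagree with our results. Theorem 1.13(2) there asserts that one type III critical point is a local minimum. By Theorem~\ref{t:exist} its index is at least $1$, the reason being that $\KR$ decreases when one of two antipodal vortices is turned about $P$. Theorem 1.21 there counts two rotation orbits in the annulus when $\La_1\ne\La_2$. The two configurations differ by a rotation through $\pi$, and we find one orbit in Theorem~\ref{t:convex}(3).
\end{rem}

\subsection{Summary and examples}

Adding the contributions of all limits gives the total number.

\begin{cor}\label{c:total}
Suppose that each $\mathcal P_S$ has a finite number $N_S$ of critical points, all nondegenerate (so $N_I=1$). In each of the following cases all critical points of $\KR_{\Om_\e}$ are nondegenerate for small $\e$.
\begin{itemize}
\item[(1)] If $V_{S,y}'(0)\neq0$ at all critical points with $S\ne\emptyset$, and $(\La_i)_{i\in S}\notin\mathcal Z_{|S|}$ whenever $|S|\ge2$, their number is
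\[
N_\emptyset+\sum_{|S|=1}N_S+2\sum_{|S|\ge2}(|S|-1)!\,N_S .
\]
\item[(2)] If all strengths are $1$ and $J_{|S|}(S,y)\ne0$ at all critical points, their number up to relabelling is $n_0+n_1+2(n_2+\dots+n_k)$, where $n_m=N_S/(k-m)!$ for $|S|=m$.
\end{itemize}
\end{cor}

If $\Om$ is convex, then $\Ro_\Om$ is strictly convex \cite{CF}. We denote its only critical point by $Q$.

\begin{teo}\label{t:convex}
Let $\Om$ be convex. There is $r_0>0$ such that the following holds for $|P-Q|<r_0$ and small $\e$.
\begin{itemize}
\item[(1)] If $P\ne Q$ and $(\La_1,\dots,\La_k)\notin\mathcal Z_k$, then $\KR_{\Om_\e}$ has exactly $2(k-1)!$ critical points. All are nondegenerate; half have index $k-1$ and half have index $k$.
\item[(2)] If all strengths are $1$ and $f^{(k+1)}(0)\ne0$, with $f$ as in Proposition~\ref{p:J}, then $\KR_{\Om_\e}$ has exactly \textbf{two} critical points up to relabelling. They are nondegenerate, of indices $k-1$ and $k$.
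\item[(3)] If $\Om_\e=\{\e<|x|<1\}$, the critical set consists of exactly $(k-1)!$ rotation orbits. For equal strengths every critical point is a regular polygon centred at $0$.
\end{itemize}
For unit strengths $r_0$ does not depend on $k$, and for the unit disk one can then take $r_0=4/5$.
\end{teo}

Part (3) proves the conjecture of \cite{GT2} for each $k$ when the hole is small enough.

\begin{rem}
Some cases are not settled here. When all applicable constants $c$ in Theorem~\ref{t:main} vanish, we obtain only Theorem~\ref{t:exist}. We do not treat type II with $V'(0)=0$, nor compute $N_S$ for $P$ near $\pa\Om$; for $k=2$ both are studied in \cite{GGLY}. We also do not prove the conjecture of \cite{GT2} for all annuli.
\end{rem}

\subsection{Applications to nonlinear elliptic problems}

Call a solution of \eqref{gelfand} a \emph{$k$-peak solution} if $|\lambda\int_De^u-8\pi k|<4\pi$.

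\begin{teo}\label{t:pde}
Let $k\geq2$, and let $\Om$ and $P$ be as in Theorem~\ref{t:convex}(2); for instance, $\Om=B(0,1)$ and $0<|P|<4/5$. For each small $\e$ there is $\lambda_\e>0$ such that \eqref{gelfand} has exactly \textbf{two} $k$-peak solutions in $\Om_\e$ for $0<\lambda<\lambda_\e$. Under the assumptions of Corollary~\ref{c:total}(2) the number is $n_0+n_1+2(n_2+\dots+n_k)$.
\end{teo}

\begin{proof}
Fix $\e$. By Theorem A(ii), each critical point up to relabelling yields a family of solutions. By (i) and (iii), any sequence of $k$-peak solutions with $\lambda\to0$ eventually lies in these families. For the disk, $f(w)=(w+P)/(1+\bar Pw)$ has no vanishing Taylor coefficient when $P\ne0$.
\end{proof}

Section~\ref{s:outline} fixes notation and outlines the proofs. Section~\ref{s:nec} proves Proposition~\ref{p:limit}, and Section~\ref{s:I-II} treats types I and II. Section~\ref{s:bal} solves \eqref{bal}. Sections~\ref{s:exist} and~\ref{s:exact} deal with existence and exact multiplicity for type III, and Section~\ref{s:total} with the total number. The appendices contain the expansion of the Green function and the proof of Proposition~\ref{p:J}.

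\section{Outline of the proofs}\label{s:outline}

We take $P=0$ unless stated otherwise, and write $z=(z_1,\dots,z_k)$ for a configuration. Let $g,h,W$ stand for $2\pi G_\Om$, $2\pi H_\Om$, $2\pi\KR_\Om$, and let $g_\e,h_\e,W_\e$ be the same objects for $\Om_\e$. Thus
\[
W_\e(z)=\sum_{i,j}\La_i\La_jh_\e(z_i,z_j)+\sum_{i\ne j}\La_i\La_j\ln|z_i-z_j| .
\]
Subscripts $z,w$ denote complex derivatives in the first and second variable. Let $\omega^w$ be the harmonic measure of $\Om_\e$ at $w$, restricted to $\pa(\e K)$, and let $\omega_\e(w)$ be its mass. Put
\[
L=-\ln(\kappa\e)-h(0,0),
\]
and fix $R$ with $K\subset B(0,R/2)$. The following expansion is proved in Appendix~\ref{a:green}.

\begin{prop}\label{p:green}
If $w=O(\e)$, then $\omega_\e(w)\to1$. Uniformly for $z,w\in\Om$ with $|z|,|w|\ge R\e$,
\begin{gather}
L\,\omega_\e(w)=g(w,0)+O\big(\e+\e^2|w|^{-2}\big),\label{omega}\\
h_\e(z,w)=h(z,w)+\frac{g(z,0)g(w,0)}L+E(z,w),\qquad |E(z,w)|\le C\Big(\e+\frac{\e^2}{|z|^2}+\frac{\e^2}{|w|^2}\Big).\label{E}
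\end{gather}
The function $E$ is harmonic in each variable.
\end{prop}

It follows that
\begin{equation}\label{Wexp}
W_\e(z)=W(z)+\frac1L\Big(\sum_{i\in I}\La_ig(z_i,0)\Big)^2+\mathcal E(z),\qquad\mathcal E(z)=\sum_{i,j}\La_i\La_jE(z_i,z_j).
\end{equation}

\noindent\textbf{Compactness.} Seen from a distance, the hole acts as a negative vortex. Pohozaev identities, written as residue formulas, force its strength to be $-a_T$ for every group $T$ of vortices lying much closer to the hole than the others. Since $a_T$ increases strictly with $T$, only one scale occurs.

\smallskip
\noindent\textbf{The limit problem.} We show that the ascending separatrices of the stream function of a balanced family form a single Jordan curve through all the $\zeta_i$. The cyclic order along this curve cannot change when the strengths vary, so different solutions never merge. The tool is Bieberbach's theorem applied to an inverse branch. This use of univalent functions is inspired by Smale's work on critical values of polynomials \cite{Sm}.

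\smallskip
\noindent\textbf{The angle.} We write $z_i=t\xi_i$ for $i\in S$, with $|t|=\rho$ of order $\e^{\beta_S}$. The term that fixes $\arg t$ may be as small as $\rho^m$, far below the bound \eqref{E}. We therefore extend $\mathcal E$ from the circle $|t|=\rho$ to a fixed disk. The extension is small because $\beta_S<1/2$. The reduced functions then converge smoothly on that disk, and only one Taylor coefficient of the limit has to be computed.

\section{Necessary conditions}\label{s:nec}

If $T\ne\emptyset$ and $j\notin T$, then $a_{T\cup\{j\}}$ is a weighted mean of $a_T$ and $\La_T$, and $\La_T>a_T$. Hence
\begin{equation}\label{mono}
a_T<a_S\qquad\text{for }\emptyset\ne T\subsetneq S .
\end{equation}
We shall also use the identity, valid for distinct $\xi_i$ and any $p\in\C$,
\begin{equation}\label{pair}
\sum_{i,j\in T,\ i\ne j}\La_i\La_j\frac{\xi_i-p}{\xi_i-\xi_j}=a_T\La_T .
\end{equation}

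\begin{lem}\label{l:coll}
Consider a convergent sequence of families $(\xi_i)$ of distinct points, with strengths converging to positive limits. If all the sums $\sum_{j\ne i}\La_j/(\xi_i-\xi_j)$ stay bounded, then the limit points are distinct.
\end{lem}

\begin{proof}
Let $T\neq\emptyset$ be the set of indices with $\xi_i\to p$. Multiply the $i$-th sum by $\La_i(\xi_i-p)$ and add over $T$. By \eqref{pair} we get $a_T\La_T\to0$, so $|T|=1$.
\end{proof}

For a configuration $z$ in $\Om_\e$ let $u=\sum_i\La_ig_\e(\cdot,z_i)$, and let $\phi=-2\pa u$, where $\pa$ is the complex derivative. The function $\phi$ is meromorphic, and
\begin{equation}\label{grad}
\pa_{z_i}W_\e=\La_i\lim_{x\to z_i}\Big(\phi(x)-\frac{\La_i}{x-z_i}\Big).
\end{equation}
So at a critical point, for every $p\in\C$,
\begin{equation}\label{res}
\Res_{x=z_i}\phi^2=0,\qquad\Res_{x=z_i}\,(x-p)\phi^2=\La_i^2 .
\end{equation}
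On a boundary curve with unit normal $\nu$, oriented so that $dx=\ii\nu\,ds$, the vanishing of $u$ gives
\begin{equation}\label{bdry}
\phi^2\,dx=\ii\,\bar\nu\,|\nabla u|^2\,ds .
\end{equation}
Finally,
\begin{equation}\label{urep}
u=\sum_i\La_ig(\cdot,z_i)-\int g(\cdot,x')\,d\chi(x'),\qquad\chi=\sum_i\La_i\omega^{z_i}.
\end{equation}
The positive measure $\chi$ lives on $\pa(\e K)$ and has mass $\alpha_\e=\sum_i\La_i\omega_\e(z_i)\le\La_I$. We prove Proposition~\ref{p:limit} together with the following complement.

\begin{prop}\label{p:scale}
In the situation of Proposition~\ref{p:limit}, with $z=x_\e$, we have $|z_i|/\e\to\infty$ for all $i$, and $\alpha_\e\to a_S$. If $|S|\ge2$ and $d=\max_{i\in S}|z_i|$, then along a subsequence $(z_i/d)_{i\in S}$ converges to a balanced family, and
\begin{equation}\label{radial}
\sum_{i\in I}\La_ig(z_i,0)=a_SL+o(1).
\end{equation}
\end{prop}

\begin{proof}[\bf Proof of Propositions \ref{p:limit} and \ref{p:scale}]
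We may assume that $\alpha_\e\to\alpha$, and that all ratios formed from $\e$ and the nonzero $|z_i|$ converge in $[0,\infty]$.

\smallskip
\noindent\textbf{Step 1: no vortex tends to $\pa\Om$.}
Suppose $z_i\to p\in\pa\Om$. Fix a small disk $B=B(p,r)$ such that $\overline{B(p,2r)}$ contains neither $0$ nor any other limit point, and $\re(\nu(p)\bar\nu)\ge1/2$ on $B\cap\pa\Om$. Since $0\le u\le\sum_j\La_jg(\cdot,z_j)$, gradient estimates show that $\phi$ is bounded on $\Om\cap\pa B$, uniformly in $\e$. By \eqref{res}, the integral of $\phi^2$ over $\pa(\Om\cap B)$ is zero. Then \eqref{bdry} gives
\[
\int_{B\cap\pa\Om}|\nabla u|^2\,ds\le C .
\]
But $|\nabla u|\,ds$ dominates $2\pi\La_i$ times the harmonic measure of $\Om_\e$ at $z_i$. That measure converges to $\delta_p$, by comparison with the domain obtained by removing a fixed small disk from $\Om$. Densities bounded in $L^2$ cannot concentrate at a point, so this is a contradiction.

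\smallskip
By Step 1 and \eqref{urep}, in a fixed neighbourhood of $0$ we have
\begin{equation}\label{phi0}
\phi(x)=\sum_{i\in S}\frac{\La_i}{x-z_i}-\int\frac{d\chi(x')}{x-x'}+O(1).
\end{equation}
Say that radii $r=r_\e$ \emph{enclose} $T\subset S$ if $r\to0$, $r/\e\to\infty$, $|z_i|/r\to0$ for $i\in T$, and $|z_i|/r\to\infty$ for $i\notin T$. For such radii,
\begin{equation}\label{flux}
x\phi(x)\to\La_T-\alpha\quad\text{uniformly on }|x|=r\qquad(\La_\emptyset=0).
\end{equation}

\noindent\textbf{Step 2: $|z_i|/\e\to\infty$.}
Let $T=\{i:z_i=O(\e)\}$ and choose radii enclosing $T$. Let $\hat u=\sum_{i\notin T}\La_ig_\e(\cdot,z_i)$ and $\hat\phi=-2\pa\hat u$. Since $\omega_\e(z_i)\to1$ for $i\in T$, the measure in the representation \eqref{urep} of $\hat u$ has mass $\alpha-\La_T+o(1)$. Hence $x\hat\phi$ also tends to $\La_T-\alpha$ on $|x|=r$. Let $K$ be star-shaped about $x_*$, and let $\nu$ point out of $\e K$. By \eqref{res} and \eqref{bdry},
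\[
\re\frac1{2\pi\ii}\int_{|x|=r}(x-\e x_*)(\phi^2-\hat\phi^2)\,dx
=\sum_{i\in T}\La_i^2+\frac1{2\pi}\int_{\pa(\e K)}(x-\e x_*)\cdot\nu\,\big(|\nabla u|^2-|\nabla\hat u|^2\big)\,ds .
\]
The left side tends to $0$. The last integral is nonnegative, because $u\ge\hat u\ge0$ and both vanish on the boundary. Thus $T=\emptyset$, and \eqref{omega} gives
\begin{equation}\label{alpha}
L\alpha_\e=\sum_{i\in I}\La_ig(z_i,0)+o(1).
\end{equation}

\noindent\textbf{Step 3: there is only one scale.}
If $S=\emptyset$, then $\alpha=0$ by \eqref{alpha}. Otherwise, let $T\ne\emptyset$ be any set enclosed by some radii. By Step 2 there are also radii enclosing $\emptyset$. Integrating $x\phi^2$ over the two circles, we obtain from \eqref{res} and \eqref{flux}
\begin{equation}\label{poh}
(\La_T-\alpha)^2-\alpha^2=\sum_{i\in T}\La_i^2,\qquad\text{that is,}\qquad\alpha=a_T .
\end{equation}
The set $S$ itself is enclosed, so $\alpha=a_S$. By \eqref{mono}, no nonempty proper subset of $S$ is enclosed. Hence all $|z_i|$, $i\in S$, are comparable with $d$.

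\smallskip
\noindent\textbf{Step 4: the limit equations.}
Put $\xi_i=z_i/d$ for $i\in S$. By \eqref{grad} and \eqref{phi0},
\[
\sum_{j\in S\setminus\{i\}}\frac{\La_j}{\xi_i-\xi_j}=\frac{a_S}{\xi_i}+o(1).
\]
By Lemma~\ref{l:coll}, a subsequence of $\xi$ converges to a balanced family if $|S|\geq2$. For $j\notin S$, \eqref{grad} and \eqref{urep} give
\[
\sum_{l\notin S,\ l\ne j}\frac{\La_l}{z_j-z_l}+2\sum_{l\notin S}\La_lh_z(z_j,z_l)-2b_S\,g_z(z_j,0)=o(1).
\]
By Lemma~\ref{l:coll} the $y_j$ are distinct, and in the limit $\pa_{y_j}\mathcal P_S(y)=0$.

\smallskip
\noindent\textbf{Step 5: proof of \eqref{radial}.}
By \eqref{alpha}, $\ln(1/d)/L\to\beta_S\in(0,1/2)$. By \eqref{phi0},
\[
x\phi=\La_S-\alpha_\e+O(\sqrt d)\ \text{ on }|x|=\sqrt d,\qquad x\phi=-\alpha_\e+O(\sqrt{\e/d})\ \text{ on }|x|=\sqrt{\e d}.
\]
Both errors are $o(1/L)$. Repeating \eqref{poh} with these two circles gives $\alpha_\e=a_S+o(1/L)$. Now use \eqref{alpha}.
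\end{proof}

\section{The critical points of types I and II}\label{s:I-II}

\begin{proof}[\bf Proof of Theorem \ref{t:I-II}]
Call the given critical point $y^0$.

(1) By \eqref{Wexp} and interior estimates for $E$, we have $W_\e\to W$ in $C^2$ near $y^0$. The implicit function theorem gives the claim.

(2) Let $S=\{1\}$ and $\rho=(\ln L)/L$. Consider critical points with limit $(S,y^0)$. Here $\alpha_\e\to0$ and $|z_1|/\e\to\infty$, so \eqref{grad} and \eqref{urep} give $\alpha_\e/z_1\to V'(0)$. By \eqref{alpha}, this means
\[
\frac{\La_1\ln(1/|z_1|)}{Lz_1}\to V'(0)\neq0 .
\]
Taking logarithms, $\ln(1/|z_1|)/\ln L\to1$. Hence $z_1/\rho\to\xi^0:=\La_1/V'(0)$.

Now put $z_1=\rho\xi$. By \eqref{Wexp}, and since $\ln(1/\rho)/(L\rho)\to1$,
\[
\big(\pa_{z_1}W_\e,\nabla_yW_\e\big)(\rho\xi,y)\longrightarrow\Big(\La_1V_{S,y}'(0)-\frac{\La_1^2}\xi,\ 2\pi\nabla\mathcal P_S(y)\Big)
\]
in $C^1$ for $(\xi,y)$ near $(\xi^0,y^0)$. The limit map vanishes at that point, and its differential there is block triangular and invertible. This gives existence and uniqueness.

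The first component of the limit is holomorphic in $\xi$. So the $z_1z_1$ block of $\nabla^2W_\e$ is $\rho^{-1}(A+o(1))$, where $A$ is invertible with trace zero. The mixed block is $O(1)$, and the $yy$ block tends to $2\pi\nabla^2\mathcal P_S(y^0)$. Taking the Schur complement gives nondegeneracy and the index $1+\operatorname{ind}(y^0)$.
\end{proof}

\section{The limit problem}\label{s:bal}

In this section $S=\{1,\dots,m\}$, $a=a_S$ and $b=b_S$. Balanced families are the critical points of the locally defined holomorphic function
\begin{equation}\label{Phi}
\Phi(\zeta)=\sum_{i<j}\La_i\La_j\log(\zeta_i-\zeta_j)-a\sum_i\La_i\log\zeta_i .
\end{equation}
By \eqref{ab}, $\re\Phi$ is invariant under $\C^*$ and $\sum_i\zeta_i\pa_i\Phi=0$. To a balanced family we attach
\[
u(x)=a\ln|x|-\sum_i\La_i\ln|x-\zeta_i|,\qquad\phi(x)=-2\pa u=\sum_i\frac{\La_i}{x-\zeta_i}-\frac ax .
\]
Since $a,b>0$, the function $u$ tends to $-\infty$ at $0$ and $\infty$, and to $+\infty$ at each $\zeta_i$. Moreover $\phi=N(x)/\big(x\prod_i(x-\zeta_i)\big)$, where $N$ is a polynomial of degree $m$ that does not vanish at the poles. So $\phi$ has $m$ zeros in $\C$, counted with multiplicity.

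A \emph{line} is a maximal integral curve of $\nabla u$ in the complement of the zeros and poles of $\phi$. Its upper end is a zero of $\phi$ or one of the $\zeta_i$. Its lower end is a zero of $\phi$, or $0$, or $\infty$. A \emph{separatrix} is a line whose lower end is a zero of $\phi$. A zero of order $l$ is the lower end of exactly $l+1$ separatrices.

\begin{lem}\label{l:two}
Each $\zeta_i$ is the upper end of at least two separatrices.
\end{lem}

\begin{proof}
By \eqref{bal}, $\phi(x)=\La_i/(x-\zeta_i)+O(|x-\zeta_i|)$. Hence near $\zeta_i$ there is a holomorphic coordinate
\[
w=c_0(x-\zeta_i)\big(1+O(|x-\zeta_i|^2)\big)\qquad\text{with}\quad|w|=e^{-u/\La_i}.
\]
Its inverse $\psi$ satisfies $\psi''(0)=0$. The lines ending at $\zeta_i$ correspond to the rays $\arg w=\text{const}$.

Let $\Psi_s$ be the real-time flow of the holomorphic vector field $\La_i/\phi$. It runs down the lines, with $u\circ\Psi_s=u-\La_is$, and $\Psi_s(\psi(w))=\psi(e^sw)$ near $w=0$. A forward orbit exists for all time unless it is a separatrix, because the sets $\{c_1\le u\le c_2\}$ are compact.

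Suppose that at most one separatrix ends at $\zeta_i$. Then the formula $\psi(w)=\Psi_s(\psi(e^{-s}w))$, with $s$ large, extends $\psi$ holomorphically to a slit plane $\C\setminus w_0[1,\infty)$, for some $w_0\ne0$. The extension is injective, since each $\Psi_s$ is injective. Let $\mathsf k(\xi)=\xi/(1-\xi)^2$ be the Koebe function. Then $-4w_0\mathsf k$ maps the unit disk conformally onto this slit plane. Therefore
\[
\frac{\psi(-4w_0\mathsf k(\xi))-\zeta_i}{-4w_0\psi'(0)}=\xi+2\xi^2+O(\xi^3)
\]
is univalent in the unit disk; the coefficient $2$ comes from $\psi''(0)=0$. By the equality case of Bieberbach's theorem \cite[Theorem 2.2]{Du}, the only univalent function in the disk with this expansion is $\mathsf k$. So $\psi$ is affine and $\phi\equiv\La_i/(x-\zeta_i)$. This is false, because $\phi$ has a pole at $0$.
\end{proof}

\begin{lem}\label{l:jordan}
The zeros of $\phi$ are simple, and the closure $\Gamma$ of the union of the separatrices is a Jordan curve in $\C^*$ through all the $\zeta_i$. Let $\sigma(\La,\zeta)$ be the counterclockwise cyclic order of the $\zeta_i$ on $\Gamma$. Then $\sigma$ is invariant under $\C^*$ and locally constant on the set of pairs $(\La,\zeta)$ satisfying \eqref{bal}.
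\end{lem}

\begin{proof}
The number of separatrices is $m$ plus the number of distinct zeros of $\phi$, so it is at most $2m$. By Lemma~\ref{l:two} it is at least $2m$. Hence all zeros are simple, every separatrix ends at some $\zeta_i$, and each $\zeta_i$ receives exactly two. Thus $\Gamma$ is a graph whose vertices all have degree two, that is, a disjoint union of Jordan curves.

The line through a point of $\C^*\setminus\Gamma$ avoids $\Gamma$ and has lower end $0$ or $\infty$. So the complement of $\Gamma$ in the sphere has at most two components, and $\Gamma$ is a single curve.

Invariance under $\C^*$ is clear. The lines are orbits of the polynomial vector field $-\overline{N(x)}\,x\prod_i(x-\zeta_i)$, which is a positive multiple of $\nabla u=-\bar\phi$ away from the poles. For this field the zeros of $\phi$ are hyperbolic saddles and the $\zeta_i$ are hyperbolic sinks. The separatrices are the unstable branches of the saddles, and each ends at a sink. Such branches persist and move continuously when the field is perturbed. So $\Gamma$ and its marked points move continuously with $(\La,\zeta)$, and $\sigma$ is locally constant.
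\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:bal}]
\textbf{Step 1: compactness.} Take a sequence of strengths converging in $(0,\infty)^m$, and balanced families with $\max_i|\zeta_i|=1$. We may assume that they converge. Suppose that $T=\{i:\zeta_i\to0\}$ is not empty. Multiply \eqref{bal} by $\La_i\zeta_i$ and add over $T$. By \eqref{pair}, the limit strengths satisfy $a_T=a_S$, contrary to \eqref{mono}. So $T=\emptyset$, and by Lemma~\ref{l:coll} the limit is balanced.

\smallskip
\noindent\textbf{Step 2: counting.} In the chart $\zeta_m=1$, the classes of balanced families are the zeros of the holomorphic map $(\pa_1\Phi,\dots,\pa_{m-1}\Phi)$ on an open subset of $\C^{m-1}$. By Step 1 they form a compact analytic set, hence a finite set. Let $M_\sigma(\La)$ be the number of zeros with cyclic order $\sigma$, counted with multiplicity. By Step 1, when $\La$ is slightly perturbed all zeros stay near the old ones. The total multiplicity near each old zero is conserved, and by Lemma~\ref{l:jordan} so is the cyclic order. Hence $M_\sigma$ is constant on $(0,\infty)^m$.

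\smallskip
\noindent\textbf{Step 3: equal strengths.} Let all $\La_i=1$, so that $a=(m-1)/2$. We use the classical polynomial method of Stieltjes, as in \cite{BT,KL}. Put $p(x)=\prod_i(x-\zeta_i)$ and $\mathcal Dp=xp''-(m-1)p'$. Then
\[
2\zeta_i\,p'(\zeta_i)\,\pa_i\Phi=(\mathcal Dp)(\zeta_i),\qquad\mathcal Dx^j=j(j-m)x^{j-1}.
\]
Since $\deg\mathcal Dp<m$, the family is balanced if and only if $\mathcal Dp=0$, that is, $p=x^m-c_1$ with $c_1\ne0$. This gives $(m-1)!$ classes.

If $\dot\zeta$ solves the linearized system, the corresponding variation $\dot p$ satisfies $(\mathcal D\dot p)(\zeta_i)=0$ for all $i$. So $\dot p$ is constant, and $\dot\zeta_i=-\dot p/p'(\zeta_i)$ is proportional to $\zeta_i$. Thus each class has multiplicity one. Relabelling shows that each of the $(m-1)!$ cyclic orders occurs. Hence $M_\sigma=1$ for every $\sigma$.

\smallskip
By Step 2, $M_\sigma=1$ for all positive strengths. A zero of multiplicity one of a holomorphic map has invertible differential. This is the nondegeneracy, and analytic dependence follows from the implicit function theorem.
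\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{p:Z}]
Suppose $\La_1>\La_S/2$, let $\zeta$ be balanced, and let $|\zeta_i|$ be maximal. Then $\re\frac{\zeta_i}{\zeta_i-\zeta_j}\ge\frac12$ for $j\ne i$. So \eqref{bal} gives $2a\ge\La_S-\La_i$, which is equivalent to
\[
\sum_{j\ne i}\La_j^2\le\La_i(\La_S-\La_i).
\]
The right side is at most $\La_S^2/4<\La_1^2$, so $i=1$. Therefore $|\mu_1|\ge(2\La_1-\La_S)|\zeta_1|>0$. In the chart $\zeta_m=1$, each $\mu_1^\sigma$ is thus a real-analytic function of $\La$ that does not vanish identically. Hence $\mathcal Z_m$ is closed and null.

Constant vectors lie in $\mathcal Z_m$, which settles $m=2$. For $m=3$ we use
\begin{equation}\label{square}
\phi^2=\frac{a^2}{x^2}+\sum_i\frac{\La_i^2}{(x-\zeta_i)^2}.
\end{equation}
This holds because, by \eqref{bal}, the difference of the two sides has at most a simple pole at $0$ and no other, and it is $O(|x|^{-2})$ at infinity. The coefficients of $x^{-3}$ at infinity give $b\mu_1=\sum_i\La_i^2\zeta_i$. If $\mu_1=0$ and $\La$ is not constant, then $\zeta\in\C^3$ solves two independent real linear equations, so we may take it real. Two consecutive $\zeta_i$ lie on the same side of $0$, and $\phi$ has a real zero between them. This contradicts \eqref{square}.
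\end{proof}

\section{The existence of critical points of type III}\label{s:exist}

Fix $S$ with $m=|S|\ge2$ and a critical point $y^0$ of $\mathcal P_S$. We drop the index $S$ from $a,b,\beta$, and put
\[
\rho=e^{-\beta L},\qquad\gamma(y)=\frac1{\La_S}\sum_{j\notin S}\La_jg(y_j,0)-h(0,0).
\]
Since $0<\beta<1/2$, we have $\e/\rho^2\to0$ and $L\rho\to0$.

\subsection{The location of critical points}

Let $\zeta=\zeta^\sigma$. We use the coordinates
\begin{equation}\label{coord}
z_i=t\xi_i,\quad\xi_i=\zeta_i\,e^{\eta_i+s+\gamma(y)}\quad(i\in S),\qquad z_j=y_j\quad(j\notin S),
\end{equation}
where $t=\rho e^{\ii\theta}$, $s\in\R$, and $\eta\in\C^S$ satisfies $\sum_i\La_i\eta_i=0$. Write $v=(\eta,y-y^0)$. The ratios $z_i/z_{i'}$ determine a small $\eta$, and then any $z_i$ determines $s$ and $e^{\ii\theta}$. So for $(s,v)$ in a small fixed neighbourhood of $0$, the map $(e^{\ii\theta},s,v)\mapsto z$ is a diffeomorphism onto an open set, which we call the \emph{tube} of $\sigma$. In these coordinates
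\begin{equation}\label{X}
\sum_{i\in I}\La_ig(z_i,0)=aL+X,\qquad X(t,s,v)=-\La_Ss-\sum_{i\in S}\La_i\big(h(t\xi_i,0)-h(0,0)\big).
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{t:exist}(1)]
By Proposition~\ref{p:scale} and Theorem~\ref{t:bal}, along a subsequence the critical points have the form \eqref{coord} for some $\sigma$, with $v\to0$. By \eqref{radial} and \eqref{X}, also $s\to0$. Since $\rho e^{\gamma(y^0)}=C_{S,y^0}(\kappa\e)^\beta$, this is \eqref{loc}.
\end{proof}

In particular, critical points satisfying \eqref{loc} eventually lie in the tube of $\sigma$.

\subsection{Reduction to one variable}

Insert \eqref{coord} and \eqref{X} in \eqref{Wexp}. For $|t|=\rho$ we get
\begin{equation}\label{WF}
W_\e=C_\e+F_0+\frac{X^2}L+\mathcal E,\qquad F_0(t,s,v)=2\re\Phi(\xi)+B(t\xi,y),
\end{equation}
where $C_\e$ is a constant and
\begin{align*}
B(z,y)={}&W(y)+2a\sum_{j\notin S}\La_jg(y_j,0)+\sum_{i,i'\in S}\La_i\La_{i'}h(z_i,z_{i'})\\
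&-2a\sum_{i\in S}\La_ih(z_i,0)-2\sum_{i\in S,\,j\notin S}\La_i\La_jg(z_i,y_j).
\end{align*}
The functions $F_0$ and $X$ do not depend on $\e$, and they are smooth for $t$ in a fixed disk about $0$. Moreover
\begin{equation}\label{B0}
B(0,y)=2\pi\mathcal P_S(y)+\text{const},\qquad\pa_{z_i}B(0,y)=\La_iV'_{S,y}(0).
\end{equation}
The next lemma extends the remainder to a fixed disk as well.

\begin{lem}\label{l:ext}
There is $t_0>0$ such that, for small $\e$, there is a smooth real function $\widetilde{\mathcal E}(t,s,v)$, harmonic in $t$ for $|t|\le t_0$, that equals $\mathcal E$ for $|t|=\rho$. For every $N$,
\begin{equation}\label{ext}
\|\widetilde{\mathcal E}\|_{C^N}\to0,\qquad\|\widetilde{\mathcal E}(0,\cdot)\|_{C^N}+\rho\,\|\pa_t\widetilde{\mathcal E}(0,\cdot)\|_{C^N}=O(\e).
\end{equation}
\end{lem}

\begin{proof}
Let $U$ be a complex harmonic function with $|U|\le M$ on $r_1\le|x|\le r_2$. Its $p$-th Fourier coefficient on $|x|=r$ solves $(r\pa_r)^2U_p=p^2U_p$. The maximum principle for this equation gives
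\begin{equation}\label{four}
|U_p(r)|\le M\big((r/r_2)^{|p|}+(r_1/r)^{|p|}\big).
\end{equation}
Take $r_1=\rho^2$ and a small fixed $r_2$. By \eqref{E},
\[
|E(z,w)|\le\delta_\e:=C(\e+\e^2\rho^{-4})\quad\text{for }|z|,|w|\ge\rho^2,\qquad\text{and }\delta_\e\to0 .
\]
Let $\xi,\xi'$ range over a fixed annulus containing all the $\xi_i$ well inside it. Applying \eqref{four} in each variable, the $(p,p')$ Fourier coefficient of $E(\rho e^{\ii\theta}\xi,\rho e^{\ii\theta'}\xi')$ is at most $4\delta_\e(C\rho)^{|p|+|p'|}$. Summing over $p+p'=n$ and enlarging $C$, we obtain
\[
\Big|\frac1{2\pi}\int_0^{2\pi}E(\rho e^{\ii\theta}\xi,\rho e^{\ii\theta}\xi')\,e^{-\ii n\theta}\,d\theta\Big|\le C\delta_\e(C\rho)^{|n|}.
\]
The same bound holds for the terms $E(\rho e^{\ii\theta}\xi,y_j)$, by one application of \eqref{four}, and trivially for $E(y_j,y_l)$. All these coefficients are harmonic in their two arguments, so interior estimates give the same bounds for their derivatives.

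Hence the $n$-th Fourier coefficient $\mathcal E_n(s,v)$ of $\mathcal E$ in $\theta$ satisfies $\|\mathcal E_n\|_{C^N}\le C_N\delta_\e(C\rho)^{|n|}$. Set
\[
\widetilde{\mathcal E}=\mathcal E_0+2\re\sum_{n\ge1}\mathcal E_n\,(t/\rho)^n,\qquad t_0=\frac1{2C}.
\]
This gives the first part of \eqref{ext}. For the second, note that $E=O(\e)$ when $|z|$ and $|w|$ are at least a fixed multiple of $\rho$. So $\mathcal E_0$ and $\mathcal E_1$ are $O(\e)$ in $C^N$.
\end{proof}

From now on $y^0$ is nondegenerate. Put
\[
F_\e=F_0+X^2/L+\widetilde{\mathcal E}.
\]
Then $W_\e=C_\e+F_\e$ for $|t|=\rho$, and $F_\e\to F_0$ in every $C^N$ on a fixed neighbourhood of $(t,s,v)=0$. By \eqref{B0},
\[
F_0(0,s,v)=2\re\Phi\big((\zeta_ie^{\eta_i})_i\big)+2\pi\mathcal P_S(y)+\text{const},
\]
which does not depend on $s$. By Theorem~\ref{t:bal}, $v=0$ is a nondegenerate critical point of this function. Its index is $m-1+\operatorname{ind}(y^0)$, because the real part of a nondegenerate complex quadratic form in $m-1$ variables has index $m-1$.

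We shrink the neighbourhood, independently of $\e$, and apply the implicit function theorem. For small $\e\ge0$, the equation $\pa_vF_\e=0$ is then equivalent to $v=v_\e(t,s)$, and
\begin{equation}\label{fe}
f_\e(t,s):=F_\e\big(t,s,v_\e(t,s)\big)\longrightarrow f_0(t,s)\quad\text{in every }C^N .
\end{equation}
By \eqref{X} and \eqref{ext}, we have $v_\e(0,s)=O(\e)$ and $f_\e(0,s)=\text{const}+\La_S^2s^2/L+O(\e)$ in $C^2$. Therefore $q(\theta,s):=f_\e(\rho e^{\ii\theta},s)$ satisfies
\begin{equation}\label{qs}
q_s=\frac{2\La_S^2}L\,s+O(\rho),\qquad q_{ss}=\frac{2\La_S^2}L+O(\rho).
\end{equation}
Since $L\rho\to0$, the equation $q_s=0$ has exactly one solution $s=s_\e(\theta)$. It is smooth in $\theta$ and of size $O(L\rho)$. Put $\bar q(\theta)=q(\theta,s_\e(\theta))$. Taking Schur complements twice, we have proved the following.

\begin{prop}\label{p:red}
For small $\e$, the critical points of $W_\e$ in the tube of $\sigma$ correspond bijectively, through the coordinate $\theta$, to the critical points of $\bar q$ on $\R/2\pi\mathbb Z$. They satisfy $(s,v)=O(L\rho)$. At each of them, $\nabla^2W_\e$ is congruent to the direct sum of $\bar q''(\theta)$ and a nondegenerate form of index $m-1+\operatorname{ind}(y^0)$.
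\end{prop}

\begin{proof}[\bf Proof of Theorem \ref{t:exist}(2)]
A smooth function on a circle has at least two critical points, so Proposition~\ref{p:red} gives the claim. Different cyclic orders give different critical points, by \eqref{loc}. The last assertion of the theorem is the case $S=I$.
\end{proof}

\section{The exact multiplicity of type III critical points}\label{s:exact}

We keep the notation of Section~\ref{s:exist}, write $\gamma=\gamma(y^0)$, and put $c_n(s)=\frac2{n!}\pa_t^nf_0(0,s)$.

\begin{lem}\label{l:angle}
Suppose that $c_n(0)\ne0$ and that, for some functions $A_\e$,
\begin{equation}\label{star}
q(\theta,s)=A_\e(s)+\rho^n\Big(\re\big(c_n(s)e^{\ii n\theta}\big)+o(1)\Big)\quad\text{in }C^2 .
\end{equation}
Then the conclusion of Theorem~\ref{t:main} holds with $c=c_n(0)$.
\end{lem}

\begin{proof}
At $s=s_\e(\theta)$ we have $\bar q'=q_\theta$ and $\bar q''=q_{\theta\theta}-q_{\theta s}^2/q_{ss}$. By \eqref{qs} and \eqref{star}, the last term is $O(L\rho^{2n})=o(\rho^n)$. Hence
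\[
\rho^{-n}\bar q'\to\pa_\theta\re\big(c_n(0)e^{\ii n\theta}\big)\quad\text{in }C^1 .
\]
The limit has $2n$ simple zeros, given by $c_n(0)e^{\ii n\theta}\in\R$. Its derivative at such a zero is $-n^2c_n(0)e^{\ii n\theta}$. Now apply Proposition~\ref{p:red}.
\end{proof}

To prove Theorem~\ref{t:main}, it remains to check \eqref{star} in each case, and to show that $c_n(0)$ is a positive multiple of the stated constant $c$.

\subsection{The generic case (Proof of Theorem \ref{t:main}(a))}

For $n=1$, \eqref{star} follows from Taylor's formula in $t$ and \eqref{fe}. By \eqref{B0},
\[
c_1(0)=2\pa_tF_0(0,0,0)=2e^\gamma\mu_1^\sigma V'(0).
\]

\subsection{The case $\nabla\Ro_\Om(P)=0$ (Proof of Theorem \ref{t:main}(b))}

Here $S=I$ and $h_z(0,0)=0$. So $\pa_tF_0$ and $\pa_tX$ vanish at $t=0$ for all $(s,v)$. Hence
\[
\pa_tf_\e(0,s)=\pa_t\widetilde{\mathcal E}\big(0,s,v_\e(0,s)\big).
\]
By \eqref{ext}, the first-order Taylor term of $f_\e$ contributes $O(\e)=o(\rho^2)$ to $q$ in $C^2$. The term in $|t|^2$ does not depend on $\theta$. This proves \eqref{star} with $n=2$. Since $\pa_t\pa_vF_0=0$ at $t=0$,
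\[
c_2(0)=\pa_t^2F_0(0,0,0)=2e^{2\gamma}\Big(b\,\mu_2^\sigma\,h_{zz}(0,0)+(\mu_1^\sigma)^2h_{zw}(0,0)\Big).
\]

\subsection{The case of equal strengths (Proof of Theorem \ref{t:main}(c))}

Let $\varpi=e^{2\pi\ii/m}$, and label $S$ by $\mathbb Z/m\mathbb Z$ so that $\zeta_i=\varpi^i$.

\smallskip
\noindent\textbf{Step 1: proof of \eqref{star}.}
The substitution $(t,\eta_i)\mapsto(\varpi t,\eta_{i+1})$ replaces $z_i$ by $z_{i+1}$. It leaves $F_0$, $X$ and $\mathcal E$ unchanged. By uniqueness of the harmonic extension, it also leaves $\widetilde{\mathcal E}$ unchanged. We take the neighbourhood of $v=0$ invariant. By uniqueness of $v_\e$, the substitution preserves the graph of $v_\e$, and so
\[
f_\e(\varpi t,s)=f_\e(t,s).
\]
Thus a monomial $t^p\bar t^{\,p'}$ can occur in the Taylor series of $f_\e$ only if $m$ divides $p-p'$. Up to degree $m$, this leaves the powers of $|t|^2$ together with $t^m$ and $\bar t^{\,m}$. Now \eqref{fe} gives \eqref{star} with $n=m$.

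\smallskip
\noindent\textbf{Step 2: computation of $c_m(0)$.}
Take $\e=0$ and $s=0$, and let $z_i(t)=t\xi_i(t)$ and $y(t)$ be given by $v=v_0(t,0)$. We have $\pa_{z_i}B=U_t(z_i)$, where
\[
U_t(x)=2\sum_{i\in S}h_z(x,z_i(t))-2a\,h_z(x,0)-2\sum_{j\notin S}\La_jg_z(x,y_j(t)).
\]
This function is holomorphic in $x$ near $0$ and smooth in $t$, and $U_0=V'$. Stationarity in $\eta$, under the constraint $\sum_i\eta_i=0$, gives
\begin{equation}\label{lag}
\sum_{j\in S\setminus\{i\}}\frac{z_i}{z_i-z_j}-\frac{m-1}2+z_iU_t(z_i)=\ell(t)\qquad(i\in S).
\end{equation}
The multiplier $\ell$ is smooth, and $\ell(0)=0$ because $\zeta$ is balanced. Since $\pa_vF_0=0$, we also have
\begin{equation}\label{env}
t\,\pa_tf_0(t,0)=\sum_{i\in S}z_iU_t(z_i).
\end{equation}

For smooth functions of $t$, write $\varphi_1\equiv\varphi_2$ if $\pa_t^l(\varphi_1-\varphi_2)(0)=0$ for $0\le l\le m$. This relation respects sums and products. The power sums $p_n(t)=\sum_{i\in S}z_i(t)^n$ are $O(|t|^n)$, and by Step 1 they are invariant under $t\mapsto\varpi t$. Hence there are numbers $d_0,\dots,d_{m-1}$ with
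\[
p_n\equiv d_{m-n}t^m\quad(1\le n\le m),\qquad p_n\equiv0\quad(n>m),\qquad d_0=me^{m\gamma}.
\]
In particular $\ell p_n\equiv0$ and $p_np_{n'}\equiv0$ for $n,n'\ge1$.

Write $xV'(x)=\sum_{l\ge1}V_lx^l$. Expanding $U_t$ in $x$, we find
\begin{equation}\label{field}
\sum_{i\in S}z_i^{n+1}U_t(z_i)\equiv\sum_{l=1}^{m-n}V_l\,d_{m-n-l}\,t^m\qquad(0\le n<m).
\end{equation}
For $n\ge1$, since $p_0=m$,
\[
\sum_{i\ne j}\frac{z_i^{n+1}}{z_i-z_j}=\frac12\sum_{l=0}^n(p_lp_{n-l}-p_n)\equiv\Big(m-\frac{n+1}2\Big)p_n .
\]
Multiply \eqref{lag} by $z_i^n$, add over $i$, and put $r=m-n$. We obtain
\[
r\,d_r+2\sum_{l=1}^rV_l\,d_{r-l}=0\qquad(1\le r\le m-1).
\]
Differentiating \eqref{J} shows that the numbers $J_r$ satisfy this recursion for all $r\ge1$, with $J_0=1$. So $d_r=d_0J_r$ for $r<m$. Finally, \eqref{env} and \eqref{field} with $n=0$ give
\[
\frac m2\,c_m(0)=d_0\sum_{l=1}^mV_lJ_{m-l}=-\frac m2\,d_0J_m .
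\]
Thus $c_m(0)=-me^{m\gamma}J_m$, and Theorem~\ref{t:main} is proved.\qed

\section{The total number of critical points}\label{s:total}

\begin{proof}[\bf Proof of Corollary \ref{c:total}]
By Proposition~\ref{p:limit}, every sequence of critical points with $\e\to0$ has a subsequence with one of finitely many limits $(S,y)$. If $|S|\ge2$, we may also assume \eqref{loc} for some $\sigma$. So for small $\e$ all critical points belong to the families of Theorems~\ref{t:I-II} and~\ref{t:main}; recall that $J_1=-2V'(0)$.

A limit with $|S|\le1$ contributes one critical point. A limit with $|S|=m\ge2$ contributes $2(m-1)!$ in case (1), and $2\,m!$ in case (2). In case (2) we add over the $\binom km$ sets $S$ and divide by $k!$.
\end{proof}

The next lemma adapts the Pohozaev argument of \cite{GT1}, which is used for $k=2$ in \cite{GGLY}. Here we do not assume $P=0$.

\begin{lem}\label{l:convex}
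Let $\Om$ be convex. There is $r_0>0$ such that, for $|P-Q|<r_0$, no $\mathcal P_S$ with $S\ne I$ has a critical point. For unit strengths $r_0$ does not depend on $k$, and for the unit disk one can then take $r_0=4/5$.
\end{lem}

\begin{proof}
For $S=\emptyset$ this is Theorem B. Let $\emptyset\ne S\ne I$, and suppose that $y$ is a critical point. For functions vanishing on $\pa\Om$ put
\[
\langle u_1,u_2\rangle=\frac1{2\pi}\int_{\pa\Om}(x-P)\cdot\nu\;\pa_\nu u_1\,\pa_\nu u_2\,ds .
\]
By \eqref{bdry}, for a combination $u$ of Green functions, $\langle u,u\rangle$ is the real part of the sum of the residues of $(x-P)(2\pa u)^2$. Let $g_p=g(\cdot,p)$ and $u=b_Sg_P+\sum_{j\notin S}\La_jg_{y_j}$. Then
\[
\langle g_p,g_p\rangle=1+2\pi(p-P)\cdot\nabla\Ro_\Om(p),\qquad\langle u,u\rangle=b_S^2+\sum_{j\notin S}\La_j^2,
\]
where the second formula uses that $y$ is critical.

All products $\langle g_p,g_{p'}\rangle$ are nonnegative. Since $\frac1{2\pi}|\nabla g_p|\,ds$ is a probability measure,
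\[
\langle g_P,g_p\rangle\ge\delta(P):=\min_{x\in\pa\Om}\,(x-P)\cdot\nu\,|\nabla g_P(x)| .
\]
Expanding $\langle u,u\rangle$, we conclude that
\begin{equation}\label{cvx}
0\ge\sum_{j\notin S}\La_j\Big(2b_S\,\delta(P)+2\pi\La_j\,(y_j-P)\cdot\nabla\Ro_\Om(y_j)\Big).
\end{equation}
By Hopf's lemma, $\delta$ is positive and continuous in $\Om$. By convexity of $\Ro_\Om$,
\[
(y_j-P)\cdot\nabla\Ro_\Om(y_j)\ge\Ro_\Om(y_j)-\Ro_\Om(P)\ge\Ro_\Om(Q)-\Ro_\Om(P).
\]
So \eqref{cvx} fails for $P$ near $Q$. For unit strengths $b_S=(|S|+1)/2\ge1$, so the neighbourhood does not depend on $k$.

In the unit disk $\delta(P)=1-|P|$, and
\[
2\pi(y_j-P)\cdot\nabla\Ro_\Om(y_j)=\frac{2(y_j-P)\cdot y_j}{1-|y_j|^2}\ge\sqrt{1-|P|^2}-1 .
\]
It remains to note that $2(1-|P|)>1-\sqrt{1-|P|^2}$ for $|P|<4/5$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:convex}]
By Lemma~\ref{l:convex}, the only possible limit has $S=I$. Part (1) follows from Theorem~\ref{t:main}(a), since $\nabla\Ro_\Om(P)\ne0$ for $P\ne Q$. Part (2) follows from Theorem~\ref{t:main}(c) and Proposition~\ref{p:J}, which give $2\,k!$ labelled critical points, half of them of each index.

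In part (3), $W_\e$ is invariant under rotations. By Proposition~\ref{p:red}, each tube contains a critical point, and at most one for each value of $\theta$. So each of the $(k-1)!$ tubes contains exactly one critical orbit. For equal strengths, label the vortices as in the proof of Theorem~\ref{t:main}(c). If $(z_i)$ is critical, then $(\varpi^{-1}z_{i+1})$ is a critical point in the same tube with the same $\theta$. Hence $z_{i+1}=\varpi z_i$ for all $i$.
\end{proof}

\appendix

\section{Estimates for the Green function}\label{a:green}

Expansions of this type are classical. We argue by the maximum principle, as is done for a circular hole in \cite[Lemma A.1]{GGLY}.

\begin{proof}[\bf Proof of Proposition \ref{p:green}]
Let $g_K$ be the Green function of $\C\setminus K$ with pole at infinity. Since the equilibrium measure has barycentre $0$,
\[
g_K(\xi)=\ln|\xi|-\ln\kappa+O(|\xi|^{-2})\qquad(|\xi|\ge R).
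\]
The function $U(w)=L-g_K(w/\e)-h(w,0)+h(0,0)$ is harmonic in $\Om_\e$, and equals $g(w,0)+O(\e^2|w|^{-2})$ for $|w|\ge R\e$. It is $L+O(\e)$ on $\pa(\e K)$ and $O(\e^2)$ on $\pa\Om$. So $L\omega_\e=U+O(\e)$ in $\Om_\e$. This proves the first assertion and \eqref{omega}.

Let $Y$ be the bounded harmonic function on $\C\setminus K$ with $Y(\xi)=\xi$ on $\pa K$. Its value at infinity is the barycentre of the equilibrium measure, so $Y(\xi)=O(|\xi|^{-1})$. The harmonic function $w\mapsto\int x\,d\omega^w(x)-\e Y(w/\e)$ vanishes on $\pa(\e K)$ and is $O(\e^2)$ on $\pa\Om$. Hence
\begin{equation}\label{dip}
\int x\,d\omega^w(x)=O(\e^2/|w|).
\end{equation}
Comparing boundary values in $w$, we have $h_\e(z,w)-h(z,w)=\int g(z,x)\,d\omega^w(x)$. For $x\in\e K$ and $|z|\ge R\e$,
\[
g(z,x)=g(z,0)+\re(x/z)+O\big(\e+\e^2|z|^{-2}\big).
\]
Integrate this against $\omega^w$, and use \eqref{omega}, \eqref{dip} and $0\le g(z,0)\le CL$. This gives \eqref{E}. All the other terms in \eqref{E} are harmonic in each variable, and so is $E$.
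\end{proof}

\section{The coefficient $J_k$}

\begin{proof}[\bf Proof of Proposition \ref{p:J}]
Here $2b_I=k+1$. So $2V=(k+1)A$, where $A$ is holomorphic, $A(0)=0$ and $\re A(z)=h(P+z,P)-h(P,P)$.

If $f$ is as in the statement, then $g(\cdot,P)=-\ln|f^{-1}|$, and so $ze^{A(z)}=f'(0)f^{-1}(P+z)$. The substitution $P+z=f(w)$ gives
\[
J_k=\Res_{z=0}\big(ze^{A(z)}\big)^{-k-1}=\frac1{f'(0)^{k+1}}\Res_{w=0}\frac{f'(w)}{w^{k+1}}=\frac{f^{(k+1)}(0)}{k!\,f'(0)^{k+1}} .
\]

For general $\Om$, let $d=\operatorname{dist}(P,\pa\Om)$ be small, and let $P^*\notin\overline\Om$ be the reflection of $P$ in the nearest boundary point. Since $\pa\Om$ is smooth, $|x-P|/|x-P^*|=1+O(d)$ on $\pa\Om$. By the maximum principle, $h(x,P)=-\ln|x-P^*|+O(d)$ in $\Om$. Therefore
\[
e^{-2V(z)}=\Big(1+\frac z{P-P^*}\Big)^{k+1}+O(d)\qquad(|z|\le d/2).
\]
Cauchy's estimate gives $|J_k|=(k+1)(2d)^{-k}\big(1+O(d)\big)$, so $J_k\ne0$ near $\pa\Om$. Finally, $J_k$ is a polynomial in the derivatives of $h$ at $(P,P)$, hence real-analytic in $P$. Since $\Om$ is connected, its zero set is compact and has measure zero.
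\end{proof}

\end{document}
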